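\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Harnack-type inequalities with nonnegative curvature]{Sharp Harnack-type inequalities for conformal metrics with nonnegative Gaussian curvature and conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci and Cosentino recently proved the sharp ``$\sup+\inf$'' inequality near a conical singularity of positive order, for a Lipschitz curvature bounded away from zero. We prove the same inequality when the curvature vanishes, to any finite order, at points and along curves, provided that its zeros are ordinary. The curvature may also be discontinuous at the cone point. For an arbitrary nonnegative real analytic curvature we show that the sharp inequality is false in general, that it always holds on average with respect to the curvature measure, and that a ``$\sup+\Lambda\inf$'' inequality always holds pointwise. No bound on the mass or on the boundary oscillation is assumed.
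\end{abstract}

\maketitle
\noindent{\bf Keywords}: conformal metrics, conical singularities, vanishing curvature, sup + inf inequalities, singular Liouville equation.

\section{Introduction}

Consider a conformal metric on a Riemann surface with a conical singularity of order $\al\geq0$. In a local coordinate centered at the singularity it reads $|x|^{2\al}e^{u}|dx|^2$, where $x$ ranges in a bounded open set $\om\subset\R^2$ containing the origin. Its Gaussian curvature $K$ is related to $u$ by
\begin{equation}\label{gauss}
-\Delta u=2|x|^{2\al}Ke^{u}\quad\text{in }\om.
\end{equation}
A Harnack-type inequality for this equation is an estimate
\begin{equation}\label{har}
\sup_{\om_0}u+\Lambda\inf_{\om}u\leq C,\qquad \om_0\Subset\om,
\end{equation}
with constants independent of $u$. The radial solutions with constant $K$ show that $\Lambda=1$ is the best one can hope for.

Let $K$ lie between two positive constants. For $\al=0$, inequality \eqref{har} was conjectured by Brezis and Merle \cite{bm} and proved by Shafrir \cite{S}. The value $\Lambda=1$ was reached in \cite{bls} for Lipschitz $K$, and in \cite{cl} for $K$ with a logarithmic modulus of continuity. See \cite{B2,Cos} for cones of negative order and \cite{EL} for the $n$-Laplacian. For $\al>0$, partial results were obtained in \cite{bcct,T1,B3}. The problem, posed in \cite{T2}, was solved by Bartolucci and Cosentino \cite{BC}: \emph{if $K$ is Lipschitz and lies between two positive constants, then \eqref{har} holds with $\Lambda=1$.} Their proof combines blow up analysis with moving planes in logarithmic polar coordinates, where the factor $|x|^{2\al}$ disappears.

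Our aim is to remove the assumption that $K$ is bounded away from zero. An inequality near the zero set of the curvature was studied in \cite{CLi}. Zeros are known to be delicate. When they are allowed to collapse, solutions can blow up while remaining bounded from below \cite{llty}, and the value $\Lambda=1$ is already lost for the family of coefficients $(\eps^2+|x|^2)^\al$, see \cite{BCW}. We therefore write \eqref{gauss} as
\begin{equation}\label{eq}
-\Delta u=W\,h\,e^{u}\quad\text{in }\om,
\end{equation}
where the fixed function $W$ carries both the cone and the zeros of the curvature, and $h$ is a positive factor which may vary with $u$.

\begin{definition}\label{def}
A \emph{weight} is a function $W$ on $\om$ which near each $p\in\om$ has the form
\begin{equation}\label{weight}
W=\prod_{j=1}^J|P_j|^{\al_j},\qquad \al_j>0,
\end{equation}
where each $P_j$ is real, smooth, and vanishes at $p$ to a finite order $k_j\geq0$. It is \emph{analytic} if the $P_j$ can always be chosen real analytic. It is \emph{ordinary at $p$} if they can be chosen so that the first nonzero homogeneous term of the Taylor series of $P=\prod_jP_j$ at $p$ has no repeated real linear factor. It is \emph{ordinary} if this holds at every point.
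\end{definition}

Examples of ordinary weights are $|x|^{2\al}$, $x_1^4+x_2^4$, any nonnegative smooth function whose zeros are nondegenerate minima, and products of positive powers of defining functions of smooth curves which meet pairwise transversally. Multiplication by $|x|^{2\al}$ preserves this class. At an isolated zero $p$, being ordinary means that $W$ is comparable to a power of $|x-p|$.

We always assume that
\begin{equation}\label{ab}
0<a\leq h\leq b.
\end{equation}
We also assume either the Lipschitz condition
\begin{equation}\label{lip}
\|\nabla h\|_{L^\infty(\om)}\leq L,
\end{equation}
or the weaker condition
\begin{equation}\label{weak}
h\in W^{1,\infty}_{\rm loc}(\om\setminus\{0\}),\qquad |x||\nabla h|\leq L,\qquad x\cdot\nabla h\geq-\frac{L}{\log(2+1/|x|)}.
\end{equation}
The latter allows $h=2\pm|x|^\gamma$ in the unit disk for any $\gamma>0$, as well as any positive Lipschitz function of $x/|x|$. Solutions are meant in the sense of distributions, with $Whe^u\in L^1_{\rm loc}(\om)$. By \cite{bm} they satisfy $e^u\in L^q_{\rm loc}$ for all finite $q$, so they are of class $C^1$. We only consider solutions which are bounded from below, since otherwise there is nothing to prove.

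\begin{theorem}\label{thm:ord}
Let $W$ be an ordinary weight and $\om_0\Subset\om$. There is a constant $C$, depending only on $W,a,b,L,\om_0,\om$, such that
\[
\sup_{\om_0}u+\inf_\om u\leq C
\]
for every solution of \eqref{eq} with $h$ satisfying \eqref{ab} and \eqref{weak}.
\end{theorem}

The theorem of \cite{BC} corresponds to $W=|x|^{2\al}$ and \eqref{lip}. Our proof does not rely on it, and uses neither blow up analysis nor moving planes. As in \cite{S,cl}, Green's formula reduces the problem to lower bounds for the mass of disks. We obtain these by integrating a localized Pohozaev identity over the radii, with a vector field that follows the homogeneity of $W$ at each scale.

It is natural to ask whether Theorem \ref{thm:ord} holds for every nonnegative real analytic curvature. It does not, as we show below. However, two closely related inequalities hold with no restriction on the zeros.

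\begin{theorem}\label{thm:an}
Let $W$ be an analytic weight, and let $u$ solve \eqref{eq} with $h$ satisfying \eqref{ab} and \eqref{lip}.
\begin{itemize}
\item[(i)] For every $\om_0\Subset\om$, inequality \eqref{har} holds with constants $\Lambda\geq1$ and $C$ depending only on $W,a,b,L,\om_0,\om$.
\item[(ii)] For every Lipschitz function $\chi\geq0$ with compact support in $\om$,
\[
\int_\om\chi\,\Big(u+\inf_\om u\Big)\,Whe^u\,dx\leq C,
\]
where $C$ depends only on $W,a,b,L,\chi,\om$.
\end{itemize}
\end{theorem}

In particular, for a fixed analytic weight, solutions cannot blow up at an interior point while remaining bounded from below. A general analytic weight has no homogeneity. We replace dilations by a vector field $X$, depending on the solution, which expands distances $r$ at the rate $\log(1/r)$ and increases $W$ at the rate $\log(1/W)$. Its existence follows from resolution of singularities and Helly's theorem.

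The next result shows that these statements are sharp in several respects. We write $D_r=\{|x|<r\}$ and $D=D_1$. We say that \eqref{har} \emph{fails} if its left hand side is unbounded from above for some fixed $a,b,L$.

\begin{theorem}\label{thm:sharp}
Let $\om=D$ and $\om_0=D_{1/2}$.
\begin{itemize}
\item[(i)] For $W=x_1^4+x_2^8$, \eqref{har} fails for every $\Lambda<6/5$, even with $h\to1$ in $C^1(\overline D)$.
\item[(ii)] For every $\Lambda$ there is an analytic weight for which \eqref{har} fails, again with $h\to1$ in $C^1(\overline D)$.
\item[(iii)] There is a $C^\infty$ weight, whose only zero has order four, for which \eqref{har} fails for every $\Lambda$ under \eqref{ab}, \eqref{lip}.
\item[(iv)] Let $W$ be a bounded analytic weight with an isolated zero at the origin, at which it is not ordinary. Then, for some $\al>0$, \eqref{har} with $\Lambda=1$ fails for the weight $|x|^{2\al}W$ under \eqref{ab}, \eqref{weak}.
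\item[(v)] Let $W=|x|^{2\al}$, and let $\omega\geq0$ be nondecreasing with $\limsup_{r\to0}\omega(r)\log\frac1r=\infty$. Then \eqref{har} with $\Lambda=1$ fails if the last condition in \eqref{weak} is replaced by $x\cdot\nabla h\geq-\omega(|x|)$.
\end{itemize}
\end{theorem}

Thus, among bounded analytic weights vanishing only at the origin, the ordinary ones are exactly those for which Theorem \ref{thm:ord} holds at every cone angle. We do not prove such a converse for non-isolated zeros, and we do not determine the best $\Lambda$ for a given non-ordinary weight.

In geometric terms, Theorems \ref{thm:ord} and \ref{thm:an} give the following ``$\sup\times\inf$'' inequality.

\begin{corollary}
Let $\om$ be connected, $\om_0\Subset\om$, $\al\geq0$, and let $K_0\geq0$ be real analytic and not identically zero. There are $\Lambda$ and $C$ such that every metric $|x|^{2\al}e^u|dx|^2$ with curvature $K_0h$, where $h$ satisfies \eqref{ab} and \eqref{lip}, obeys
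\[
\Big(\sup_{\om_0}e^u\Big)\Big(\inf_\om e^u\Big)^{\Lambda}\leq C.
\]
If $K_0$ is ordinary, one can take $\Lambda=1$.
\end{corollary}

Section \ref{sec2} collects preliminary estimates, and Theorem \ref{thm:ord} is proved in Section \ref{sec3}. The vector field $X$ is built in Section \ref{sec4} and used in Section \ref{sec5} to prove Theorem \ref{thm:an}. Section \ref{sec6} contains the examples.

\section{Preliminary estimates}\label{sec2}

By compactness and a partition of unity, it suffices to prove Theorems \ref{thm:ord} and \ref{thm:an} when $\om_0$, or the support of $\chi$, lies in a small neighborhood of a given point $p\in\om$. We translate $p$ to the origin. Condition \eqref{weak} still holds near $p$, with another $L$, because away from the cone point it implies a Lipschitz bound.

We fix a representation \eqref{weight} near the origin and a small $r_0\leq1/4$, and put
\[
\kappa=\sum_j\al_jk_j,\qquad B^*=\overline{D}_{2r_0},\qquad V=Wh,\qquad d\mu=Ve^u\,dx,\qquad m=\inf_\om u.
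\]
Note that $B^*$ has diameter at most $1$. Positive constants $c,C$ may depend on $W,a,b,L,p,r_0$, but not on $u$ or $h$. For a disk $B$ we set
\[
W_B=\prod_j\sup_B|P_j|^{\al_j},\qquad U_B(x)=\frac1{2\pi}\int_B\log\frac1{|x-y|}\,d\mu(y),\qquad H_B=u-U_B.
\]
Then $W\leq W_B$ in $B$, and $H_B$ is harmonic in $B$. Given a center $x_0\in B^*$, let $M(r)=\mu(B_r(x_0))$ and let $\bar u(r)$ be the mean of $u$ on $\partial B_r(x_0)$, with $\bar u(0)=u(x_0)$. By Green's formula,
\begin{equation}\label{green}
\bar u(s)-\bar u(r)=\frac1{2\pi}\int_s^rM(t)\frac{dt}t,\qquad 0\leq s\leq r\leq r_0.
\end{equation}

\begin{lemma}\label{lem:W}
Let $r_0$ be small enough, and let $B=B_r(x_0)$ with $x_0\in B^*$ and $r\leq r_0$. Then $W\in W^{1,1}(B)$ and
\begin{gather}
\sup_B|P_j|\geq c\big(|P_j(x_0)|+r|\nabla P_j(x_0)|+r^{k_j}\big),\qquad W_B\geq cr^\kappa,\label{W1}\\
\frac1{|B|}\int_B\log\frac{W_B}{W}\leq C,\qquad r\int_B|\nabla W|\leq C\int_BW.\label{W2}
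\end{gather}
\end{lemma}

\begin{proof}
Fix $j$ and let $k=\max\{1,k_j\}$. The Taylor polynomial of degree $k$ of $z\mapsto P_j(x_0+rz)$ has norm at least $cr^{k_j}$, and the remainder is $O(r^{k+1})$ in $C^k(\overline D)$. This gives \eqref{W1}. It also shows that $g(z)=P_j(x_0+rz)/\sup_B|P_j|$ is within $O(r)$, in $C^k(\overline D)$, of the compact set of polynomials of degree at most $k$ and sup norm one.

A nonzero polynomial of degree $l$ has a nonzero constant $l$-th derivative along each vector of a suitable orthonormal basis. By compactness, there are $l\leq k$ and orthonormal vectors $e_1,e_2$ with $|\partial_{e_i}^lg|\geq c$ in $D$. If $l=0$, then $|g|\geq c$ and $|\nabla g|\leq C$. If $l\geq1$, then on each chord parallel to $e_i$ the function $g$ has at most $l$ intervals of monotonicity, and $\{|g|<t\}$ has length at most $Ct^{1/l}$ by the one-dimensional sublevel set estimate (see \cite{CCW}). In both cases $\log|g|$ is bounded in $L^1(D)$ and $|g|^{\al_j}$ is bounded in $W^{1,1}(D)$.

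Combining the factors, we obtain the first inequality in \eqref{W2} and $r\int_B|\nabla W|\leq C|B|W_B$. The first inequality and Jensen's inequality give $|B|W_B\leq C\int_BW$.
\end{proof}

\begin{lemma}\label{lem:eps}
For $B$ as in Lemma \ref{lem:W} we have
\begin{equation}\label{mean}
m\leq\bar u(r)\leq C\log(1/r).
\end{equation}
In particular $m\leq C$. If moreover $\mu(B)\leq\pi$, then
\begin{equation}\label{epsreg}
u(x_0)\leq-\log(r^2W_B)+C.
\end{equation}
\end{lemma}

\begin{proof}
Let $B'\subset B$ be a disk of radius $r/2$. Since $\log(W_B/W)\geq0$, Jensen's inequality and \eqref{W2} give
\begin{equation}\label{jensen}
\frac1{|B'|}\int_{B'}u\leq\log\mu(B')-\log(r^2W_B)+C.
\end{equation}
For $B'=B_{r/2}(x_0)$ the left hand side is at least $\bar u(r/2)\geq\bar u(r)+c\mu(B')$, by \eqref{green}. Since $\log t-ct$ is bounded from above, \eqref{mean} follows from \eqref{W1}.

Now let $\mu(B)\leq\pi$, and let $v\geq0$ be the Green potential of $\mu$ in $B$. By \cite[Theorem 1]{bm}, $\int_Be^{2v}\leq Cr^2$. The harmonic function $u-v$ is at most $u$. By the mean value property and \eqref{jensen}, it is at most $-\log(r^2W_B)+C$ in $B_{r/2}(x_0)$. Hence $Ve^u\leq Cr^{-2}e^v$ in that disk, and the Cauchy--Schwarz inequality gives
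\[
v(x_0)=\frac1{2\pi}\int_B\log\frac r{|y-x_0|}\,d\mu(y)\leq C.\qedhere
\]
\end{proof}

We use the Pohozaev identity in the symmetrized form familiar from the weak vorticity formulation of the Euler equations \cite{Sch}. For a vector field $Y$ put
\[
k_Y(x,y)=\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}.
\]
Let $Y\in W^{1,1}$ be continuous, with compact support in a disk $B\subset B^*$. Since $Ve^u\in W^{1,1}\cap L^\infty$, we have $\int\dv(Ve^uY)=0$. Inserting $\nabla u=\nabla H_B+\nabla U_B$ and symmetrizing the last term, we get
\begin{equation}\label{poh}
\int_B\big(\dv Y+Y\cdot\nabla\log V+Y\cdot\nabla H_B\big)\,d\mu=\frac1{4\pi}\iint_{B\times B}k_Y\,d\mu\,d\mu.
\end{equation}

\section{The proof of Theorem \ref{thm:ord}}\label{sec3}

Let $|x_0|\leq r_0/2$ and write $B_r=B_r(x_0)$. If $M(r_0)\leq\pi$, then $u(x_0)+m\leq C$ by Lemma \ref{lem:eps}. We may therefore assume that $M(\rho)=\pi$ for some $\rho<r_0$. Put $M_0=8\pi+4\pi\kappa$ and
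\[
I=\frac1{2\pi}\int_0^{r_0}\min\{M(r),M_0\}\frac{dr}r,\qquad
E=1+\bar u(r_0)-m+\frac1{2\pi}\int_0^{r_0}(M(r)-M_0)^+\frac{dr}r.
\]
Then $E\geq1$, and $u(x_0)-m=I+E-1$ by \eqref{green}. Together with \eqref{epsreg}, this gives
\begin{equation}\label{start}
u(x_0)+m\leq-2\log(\rho^2W_{B_\rho})-I-E+C.
\end{equation}
We will bound $I$ from below with an error of order $\log E$, which the term $-E$ absorbs.

We first note that
\begin{equation}\label{gradH}
|\nabla H_{B_s}|\leq CE/s\quad\text{in }B_{s/2},\qquad 0<s\leq r_0/2.
\end{equation}
Indeed, $M(r_0/2)\leq CE$ because $M$ is monotone, and $\bar u(r)-m\leq E+C\log(r_0/r)$. Thus $u-m\geq0$ and $U_{B_{r_0/2}}$ have norm at most $CE$ in $L^1(B_{r_0/2})$, which proves \eqref{gradH} for $s=r_0/2$. For smaller $s$ one adds the potential of $\mu$ restricted to $B_{r_0/2}\setminus B_s$, whose gradient is at most $CE/s$ in $B_{s/2}$.

\begin{lemma}\label{lem:mass}
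Let $\rho\leq s<R\leq r_0/2$, $0\leq\sg\leq\kappa$ and $|q-x_0|\leq s$. Suppose that a Lipschitz vector field $X$ satisfies $X(q)=0$ and, a.e. in $B_R$,
\begin{equation}\label{adm}
|DX-\mathrm{Id}|\leq C_0\frac{|x-q|}R,\qquad X\cdot\nabla\log V\geq\sg-\frac{C_0}{\log(4R/|x-q|)}.
\end{equation}
Then, with $C$ depending also on $C_0$,
\[
\frac1{2\pi}\int_s^R\min\{M(r),M_0\}\frac{dr}r\geq(4+2\sg)\log\frac Rs-C(1+\log E).
\]
\end{lemma}

\begin{proof}
Let $\beta=8\pi+4\pi\sg\leq M_0$. It is enough to bound $\int_s^R(\beta-M)^+\,dr/r$ by $C(1+\log E)$, and we may assume $M(s)<\beta$. Let $R_1$ be the largest $r\leq R$ with $M(r)\leq\beta$, and put $B=B_{R_1}$ and $R_2=R_1/(4E)$. The radii $r\geq R_2$ contribute at most $\beta\log(4E)$.

Let $s\leq r\leq R_2$. Take a cutoff $0\leq\phi\leq1$ with $\phi=1$ in $B_r$, $\phi=0$ outside $B_{2r}$ and $|\nabla\phi|\leq1/r$. We apply \eqref{poh} to $Y=\phi X$, which satisfies $|Y|\leq Cr$ and $|DY|\leq C$. By \eqref{gradH}, \eqref{adm} and $\mu(B)\leq\beta$, the left hand side is at least
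\[
(2+\sg)M(r)-C\frac r{R_2}-C\mu(B_{2r}\setminus B_r)-C_0\int_{B_r}\frac{d\mu(y)}{\log(4R/|y-q|)}.
\]
On the right hand side, $k_Y\leq1+Cr/R$ in $B_r\times B_r$. For any other pair, let $y$ be the point farther from $x_0$. Then $|k_Y|\leq Cr/|y-x_0|$. This follows from the Lipschitz bound if $|y-x_0|\leq4r$, and from the size and support of $Y$ otherwise. Consequently,
\[
M(r)\big(\beta-M(r)\big)\leq C\frac r{R_2}+C\int_{B\setminus B_r}\frac{r\,d\mu(y)}{|y-x_0|}+C\int_{B_r}\frac{d\mu(y)}{\log(4R/|y-q|)}.
\]
We integrate over $(s,R_2)$ with respect to $dr/r$. The first term gives at most $C$. By Fubini's theorem, the second gives at most $C\mu(B)$. So does the third, because $y\in B_r$ and $r\geq s$ imply $r\geq|y-q|/2$. Since $\pi\leq M(r)\leq\beta$ on this interval, the lemma follows.
\end{proof}

The lemma applies in two simple situations.

\smallskip
\noindent(A) If $|\nabla\log V|\leq C/R$ in $B_R$, it applies with $q=x_0$, $X=x-x_0$ and $\sg=0$.

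\smallskip
\noindent(B) Suppose that $P_j(q)=0$ and that, in $B_{2R}(q)$, we have $\nabla P_j\neq0$ and
\[
R\sup|D^2P_j|\leq C\inf|\nabla P_j|,\qquad R\,\big|\nabla\log(V/|P_j|^{\al_j})\big|\leq C.
\]
Then it applies with $\sg=\al_j$ and
\[
X=x-q-g\frac{\nabla P_j}{|\nabla P_j|^2},\qquad g=(x-q)\cdot\nabla P_j-P_j.
\]
Indeed, $g(q)=0$ and $\nabla g=D^2P_j\,(x-q)$ give the first condition in \eqref{adm}. The second follows from $X\cdot\nabla P_j=P_j$.

\begin{proof}[Proof of Theorem \ref{thm:ord}]
We use an ordinary representation. Let $Q_j$ be the leading homogeneous term of $P_j$. On each zero ray of $\prod_jQ_j$ exactly one $Q_j$ vanishes, and its gradient does not. We can therefore choose open cones $\Sigma_j$ containing the zero rays of $Q_j$, and smooth $0$-homogeneous functions $\zeta_j$ with disjoint supports in $\R^2\setminus\{0\}$ and $\zeta_j=1$ on $\Sigma_j$, such that near the origin
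\begin{equation}\label{cones}
|\nabla P_j|\geq c|x|^{k_j-1}\ \text{ on }\operatorname{supp}\zeta_j,\qquad |P_j|\geq c|x|^{k_j}\ \text{ outside }\Sigma_j.
\end{equation}
(If $Q_j$ has no zero ray, we take $\Sigma_j=\emptyset$ and $\zeta_j=0$.) There is also $c_1\in(0,1/4)$ such that, for small $x\neq0$,
\begin{equation}\label{inside}
|P_j(x)|\leq c_1|x|^{k_j}\quad\Longrightarrow\quad B_{4c_1|x|}(x)\subset\Sigma_j.
\end{equation}
We take $r_0$ so small that these facts hold in $D_{3r_0}$. Let $\delta(x)=\dist(x,\{P=0\}\cup\{0\})$. Then
\begin{equation}\label{lower}
|P_j(x)|\geq c|x|^{k_j-1}\delta(x),\qquad\text{and hence}\qquad|\nabla\log V(x)|\leq C/\delta(x).
\end{equation}
This is clear if $|P_j(x)|>c_1|x|^{k_j}$. Otherwise, follow the curve of steepest descent of $|P_j|$ from $x$ for a length $c_1\delta(x)$. It stays in $\Sigma_j$ and meets no zero, so \eqref{cones} gives the claim.

By continuity of $u$ we may assume $\delta:=\delta(x_0)>0$. Let $d=|x_0|\geq\delta$. We apply Lemma \ref{lem:mass} on three ranges of radii, omitting any that is empty.

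\smallskip
\emph{The range $(\rho,\delta/2)$.} By \eqref{lower} we are in situation (A).

\smallskip
\emph{The range $(\max\{\rho,\delta\},c_1d)$.} If $\delta\geq c_1d$ this range is empty, and we put $\sg_0=0$. Otherwise, let $q$ be a zero of $P$ nearest to $x_0$, say $P_j(q)=0$, and put $\sg_0=\al_j$. By \eqref{inside}, $B_{2c_1d}(q)\subset\Sigma_j$. In this disk $|x|$ is comparable to $d$, so that
\[
|\nabla P_j|\geq cd^{k_j-1},\qquad |D^2P_j|\leq Cd^{k_j-2},\qquad |P_i|\geq cd^{k_i}\quad(i\neq j).
\]
We are thus in situation (B), with $\sg=\sg_0$.

\smallskip
\emph{The range $(\max\{\rho,d\},r_0/2)$.} We take $q=0$ and
\[
X=x-\sum_j\zeta_jg_j\frac{\nabla P_j}{|\nabla P_j|^2},\qquad g_j=x\cdot\nabla P_j-k_jP_j.
\]
By Euler's identity $g_j$ vanishes to order at least $k_j+1$. Hence $X=x+O(|x|^2)$ and $DX=\mathrm{Id}+O(|x|)$. In $\Sigma_j$ we have $X\cdot\nabla P_j=k_jP_j$. Outside $\Sigma_j$, \eqref{cones} gives $X\cdot\nabla\log|P_j|=k_j+O(|x|)$. Therefore $X\cdot\nabla\log W=\kappa+O(|x|)$. In view of \eqref{weak}, condition \eqref{adm} holds with $\sg=\kappa$.

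\smallskip
The gaps between these ranges have bounded logarithmic length. Writing $\delta'=\max\{\rho,\delta\}$ and $d'=\max\{\rho,d\}$, we obtain
\[
I\geq4\log\frac1\rho+2\sg_0\log\frac{d'}{\delta'}+2\kappa\log\frac1{d'}-C(1+\log E).
\]
On the other hand, \eqref{W1}, \eqref{cones} and \eqref{lower} give $\sup_{B_\rho}|P_i|\geq c(d')^{k_i}$ for every $i$, except for the index $j$ of the second range when $\delta<c_1d$. For that index they give
\[
\sup_{B_\rho}|P_j|\geq c\big(\delta d^{k_j-1}+\rho d^{k_j-1}+\rho^{k_j}\big)\geq c\,\delta'(d')^{k_j-1}.
\]
Thus $W_{B_\rho}\geq c(\delta'/d')^{\sg_0}(d')^\kappa$, and \eqref{start} yields
\[
u(x_0)+m\leq C(1+\log E)-E\leq C.\qedhere
\]
\end{proof}

For a general analytic weight the same argument gives the following fact, which is needed for Theorem \ref{thm:an}(ii).

\begin{lemma}\label{lem:far}
Let $W$ be analytic and assume \eqref{lip}. There are $M_1,r_*>0$ such that $u(x_0)+m\leq0$ whenever $0<|x_0|\leq r_*$ and $\mu(B_{9|x_0|}(x_0))\geq M_1$.
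\end{lemma}

\begin{proof}
By unique factorization of analytic germs, we can choose \eqref{weight} so that $P$ has no repeated factor at the origin. Then $P$ and $\nabla P$ have no common zero in a punctured neighborhood of the origin. By the \L ojasiewicz inequality (see \cite{BiM}), there is $k\geq1$ with $|P|+|\nabla P|\geq|x|^k$ near the origin. It follows that $|P_j|+|\nabla P_j|\geq c|x|^k$ for every $j$.

Let $d=|x_0|$ be small, $R=d^{k+1}$ and $\delta=\min\{R,\dist(x_0,\{P=0\})\}$. If $\delta>0$, then $|P_j|\geq\frac\delta8|\nabla P_j|$ in $B_{\delta/2}$. Indeed, at a point where this fails we have $|\nabla P_j|\geq cd^k\geq c\delta/d$, and by Taylor's formula $P_j$ would vanish within distance $\delta/4$. Thus (A) applies on $(\rho,\delta/2)$, and $|P_j(x_0)|\geq c\delta d^k$ for all $j$.

If $\delta=R$, put $\sg_0=0$. Otherwise let $q$ be a zero of $P$ nearest to $x_0$, say $P_j(q)=0$, and put $\sg_0=\al_j$. From $|\nabla P(q)|\geq cd^k$ we get $|\nabla P_j|\geq cd^k$ and $|P_i|\geq cd^k$ for $i\neq j$, first at $q$ and then in $B_{2R}(q)$. Thus (B) applies on $(\delta',R)$, where $\delta'=\max\{\rho,\delta\}$.

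In both cases,
\[
W_{B_\rho}\geq d^C(\delta')^{\sg_0},\qquad I\geq4\log\frac R\rho+2\sg_0\log\frac R{\delta'}-C(1+\log E).
\]
By \eqref{start}, $u(x_0)+m\leq C\log(1/d)-E/2$. The hypothesis gives $E\geq\frac{M_1-M_0}{2\pi}\log\frac{r_0}{9d}$, so it suffices to take $M_1$ large and $r_*$ small.
\end{proof}

\section{A vector field adapted to an analytic weight}\label{sec4}

In this section and the next, $W$ is analytic. For a parameter $A\geq e$ and $x\in B^*$ we put
\[
T=\log A,\qquad\lambda(x)=\min\Big\{\frac1A,\ |x|\log\frac A{|x|}\Big\}.
\]
All constants are independent of $A$.

\begin{lemma}\label{lem:res}
Let $g_1,\dots,g_l$ be real analytic functions on a connected open set $O\subset\R^n$, none of them identically zero, and let $F\subset O$ be compact. There is $C$ such that, for every $\xi\in F$ with $\prod_ig_i(\xi)\neq0$, some $v\in\R^n$ satisfies
\[
|v|\leq\frac CA,\qquad\Big|v\cdot\nabla\log|g_i|(\xi)-\log\frac1{|g_i(\xi)|}\Big|\leq CT\quad\text{for all }i.
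\]
\end{lemma}

\begin{proof}
We use Hironaka's theorem in the following form \cite[Section 4]{BiM}. There are a real analytic manifold $\widetilde O$ and a proper surjective analytic map $\Phi:\widetilde O\to O$ such that $(\prod_ig_i)\circ\Phi$ is, in suitable coordinates near each point, a monomial times a nonvanishing function. The same is then true of each factor. We cover the compact set $\Phi^{-1}(F)$ by finitely many coordinate patches in which $|y_k|<1$ and
\[
g_i\circ\Phi=e_i(y)\prod_ky_k^{n_{ik}},
\]
with $D\Phi$, $\log|e_i|$ and $\nabla\log|e_i|$ bounded. Write $\xi=\Phi(y)$ and take $v=D\Phi(y)w$, where
\[
w_k=y_k\log^+\frac1{A|y_k|}\qquad(w_k=0\text{ if }y_k=0).
\]
Then $|w_k|\leq1/A$ and $v\cdot\nabla\log|g_i|(\xi)=\sum_{k:\,n_{ik}>0}n_{ik}\log^+\frac1{A|y_k|}+O(1)$. We conclude by noting that $0\leq\log\frac1t-\log^+\frac1{At}\leq T$ for $0<t\leq1$.
\end{proof}

\begin{proposition}\label{prop:X}
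Let $S\subset B^*$ consist of at most $N$ points, one of which is the origin. Put $r(x)=\dist(x,S)$ and $\ell(x)=\min\{r(x),1/(AT)\}$. There is a continuous vector field $X\in W^{1,1}$ on $B^*$ with $|X|\leq C\lambda$ and, almost everywhere,
\begin{gather}
\dv X\geq2\log\frac1r-CT,\qquad k_X(x,y)\leq\log\frac1{|x-y|}+CT,\label{X1}\\
X\cdot\nabla\log W\geq\log\frac1W-CT\big(1+\ell\,|\nabla\log W|\big).\label{X2}
\end{gather}
The constant $C$ depends only on $W$, $B^*$ and $N$.
\end{proposition}

\begin{proof}
Let $\Theta(z)=z\log\frac1{|z|}$ and $\Theta_A(z)=z\log^+\frac1{A|z|}$, both zero at $z=0$. For $|z|\leq1$,
\begin{equation}\label{theta}
|\Theta_A|\leq\frac1A,\qquad|\Theta_A-\Theta|\leq T|z|,\qquad D\Theta_A=\log\frac1{|z|}\,\mathrm{Id}+O(T).
\end{equation}

\emph{Step 1: finite families.} We say that vectors $w_i\in\R^2$ are \emph{compatible} with points $y_i\in B^*$ if, for all $i$ and $k$,
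\begin{gather*}
|w_i|\leq C_1\lambda(y_i),\qquad|w_i-w_k-\Theta(y_i-y_k)|\leq C_1T|y_i-y_k|,\\
w_i\cdot\nabla\log W(y_i)\geq\log\frac1{W(y_i)}-C_1T\quad\text{if }W(y_i)\neq0.
\end{gather*}
We claim that, for a suitable $C_1$, every family of at most $3N+1$ points has compatible vectors.

Apply Lemma \ref{lem:res} with $F=(B^*)^{3N+1}$ to the following functions of $(y_i)$: the $P_j(y_i)$, the coordinates of the $y_i$, and the coordinates of the $y_i-y_k$ for $i\neq k$. If $t$ is a coordinate of a vector $z$, then $|t\log\frac1{|t|}-t\log\frac1{|z|}|\leq|z|$. The lemma therefore proves the claim when none of these functions vanishes. Such families are dense and the vectors are bounded, so the general case follows by passing to the limit.

\emph{Step 2: Helly's theorem.} Let $S=\{x_1,\dots,x_n\}$. For $x\in B^*$ with $W(x)\neq0$, let $\mathcal C_x\subset\R^{2n}$ be the set of all $(v_1,\dots,v_n)$ such that, for some $w$, the vectors $v_1,\dots,v_n,w$ are compatible with $x_1,\dots,x_n,x$. These sets are compact and convex. By Step 1, any $2n+1$ of them intersect. By Helly's theorem they all have a common point $(v_1,\dots,v_n)$, which we fix. For each $x$ we choose a corresponding vector $w(x)$; no regularity in $x$ is needed.

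\emph{Step 3: gluing.} Put $X_i(x)=v_i+\Theta_A(x-x_i)$. By compatibility and \eqref{theta},
\begin{equation}\label{Xi}
|X_i|\leq C/A,\qquad|X_i(x)-w(x)|\leq CT|x-x_i|.
\end{equation}
Let $\phi_i=(2-|x-x_i|/r(x))^+$ and $\psi_i=\phi_i/\sum_k\phi_k$. The denominator is at least $1$, so $|\nabla\psi_i|\leq C/r$. On the support of $\psi_i$ we have $r(x)\leq|x-x_i|\leq2r(x)$. We define
\[
X=\sum_i\psi_iX_i.
\]
This field is locally Lipschitz off $S$ and equals $X_i$ near $x_i$. By \eqref{Xi},
\[
|X-w|\leq C\min\{Tr,1/A\}=CT\ell.
\]
Since $r(x)\leq|x|$, we have $T\ell\leq\lambda$. The bound $|X|\leq C\lambda$ and \eqref{X2} now follow from the corresponding properties of $w$. Moreover,
\begin{equation}\label{DX}
DX=\sum_i\psi_iDX_i+\sum_i(X_i-w)\otimes\nabla\psi_i=\log\frac1r\,\mathrm{Id}+O(T),
\end{equation}
which gives the first inequality in \eqref{X1}.

For the second, let $t=|x-y|$. If $\max\{r(x),r(y)\}\geq2t$, then $r\geq t$ on the segment from $x$ to $y$, and we integrate \eqref{DX}. Otherwise, the point $x_i\in S$ nearest to $x$ is within $3t$ of both $x$ and $y$. At both points, $|X-X_i|\leq|X-w|+|w-X_i|\leq CTt$. Since $\Theta_A(z)=z\log\frac1t+O(Tt)$ for $|z|\leq\min\{3t,1\}$, we obtain $X(x)-X(y)=(x-y)\log\frac1t+O(Tt)$.
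\end{proof}

\section{The proof of Theorem \ref{thm:an}}\label{sec5}

We now assume \eqref{lip}. The main step is an averaged inequality on disks of bounded mass.

\begin{proposition}\label{prop:avg}
Let $B$ be a disk with $B_{4R}(x_0)\subset B\subset B^*$, and let $0\leq\chi\leq1$ be a Lipschitz function supported in $\overline B_R(x_0)$. Suppose that
\begin{equation}\label{hyp}
\begin{gathered}
\mu(B)\leq C_0,\qquad\lambda|\nabla H_B|\leq C_0\ \text{ in }B_{3R}(x_0),\\
\lambda(y)\big(\chi(y)-\chi(x)\big)\leq C_0|x-y|\quad\text{for }x,y\in B.
\end{gathered}
\end{equation}
Then, with $C$ depending also on $C_0$,
\[
\int\chi\,(u+H_B)\,d\mu\leq C+CT\int\chi\,d\mu.
\]
\end{proposition}

\begin{proof}
Write $B_t=B_t(x_0)$.

\emph{Step 1: the set $S$.} For $x\in\overline B_{3R}$, let $\rho(x)$ be the largest $\rho\leq R$ with $\mu(B_\rho(x))\leq\pi$. This function is positive and $1$-Lipschitz. Choose points $x_1,x_2,\dots$ successively, each one minimizing $\rho$ among the points $x$ whose disk $B_{\rho(x)}(x)$ is disjoint from the disks already chosen. Each chosen disk lies in $B_{4R}$ and has either mass $\pi$ or radius $R$. The process therefore stops after at most $C_0/\pi+16$ steps.

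Let $S$ consist of these points and the origin, and let $r,\ell,X$ be as in Proposition \ref{prop:X}. If $x_i$ is the first point whose disk meets $B_{\rho(x)}(x)$, then $\rho(x_i)\leq\rho(x)$. Hence $r(x)\leq2\rho(x)\leq2R$, and \eqref{epsreg} gives
\begin{equation}\label{point}
u\leq\log\frac1{r^2W}+C,\qquad Ve^u\leq\frac C{r^2}\qquad\text{in }B_{3R}.
\end{equation}

\emph{Step 2: the error term in \eqref{X2}.} Let $x\in B_{2R}\setminus S$. Using \eqref{point} in $B_{r(x)/2}(x)$ and the mass bound outside that disk, we get $|\nabla U_B(x)|\leq C/r(x)$. Since $T\ell\leq\lambda$, it follows from \eqref{hyp} that
\[
|\nabla u|\leq\frac C\ell,\qquad|\nabla\chi|\leq\frac{C_0}{\lambda}\leq\frac{C_0}{T\ell}\qquad\text{in }B_{2R}.
\]
Cover $\overline B_R\setminus S$ by disks $B_{\ell(y)/4}(y)$ with centers in this set and with bounded overlap. On each of them, $\ell$ is comparable to $\ell(y)$, the oscillation of $u$ is at most $C$, and that of $\chi$ is at most $C/T$. Applying \eqref{W2} on each disk and summing, we obtain
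\begin{equation}\label{bern}
\int\chi\,\ell\,|\nabla\log W|\,d\mu\leq C\int_B\Big(\chi+\frac1T\Big)d\mu.
\end{equation}

\emph{Step 3: the Pohozaev identity.} Apply \eqref{poh} to $Y=\chi X$. The terms $X\cdot\nabla\chi$, $Y\cdot\nabla H_B$ and $Y\cdot\nabla\log h$ are bounded. By \eqref{X1}, \eqref{X2}, \eqref{point} and \eqref{bern}, the left hand side is at least
\[
\int\chi u\,d\mu-CT\int\chi\,d\mu-C.
\]
To estimate the symmetric kernel $k_Y$, label the two points so that $\chi(x)\leq\chi(y)$, and write
\[
Y(x)-Y(y)=\chi(x)\big(X(x)-X(y)\big)+\big(\chi(x)-\chi(y)\big)X(y).
\]
By \eqref{X1}, \eqref{hyp} and $|x-y|\leq1$,
\[
k_Y(x,y)\leq\frac{\chi(x)+\chi(y)}2\Big(\log\frac1{|x-y|}+CT\Big)+C.
\]
So the right hand side of \eqref{poh} is at most $\frac12\int\chi U_B\,d\mu+CT\int\chi\,d\mu+C$. Since $2u-U_B=u+H_B$, the proposition follows.
\end{proof}

We record a consequence. Let $B=B_s(x_0)$ with $|x_0|\leq r_0$, $s\leq r_0/2$ and $\mu(B)\leq C_0$. On $B\times B$, the Green function of $B_{r_0}(x_0)$ is at least $\frac1{2\pi}\log\frac1{|x-y|}-C$. Hence
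\begin{equation}\label{uU}
u\geq m+U_B-C_2\quad\text{in }B,
\end{equation}
where $C_2$ depends on $C_0$. The harmonic function $H_B-m+C_2+1$ is therefore at least $1$ in $B$. Let $E_B$ be its value at $x_0$. Then
\begin{equation}\label{EB}
E_B=\bar u(s)-m-\frac{\mu(B)}{2\pi}\log\frac1s+C_2+1,
\end{equation}
and Harnack's inequality gives
\begin{equation}\label{HB}
|\nabla H_B|\leq CE_B/s,\qquad H_B-m\geq cE_B-C\qquad\text{in }B_{3s/4}(x_0).
\end{equation}
Let $0\leq\chi\leq1$ be supported in $\overline B_{s/4}(x_0)$, with $|\nabla\chi|\leq C_0/s$. Proposition \ref{prop:avg} applies with $R=s/4$ and $A=eE_B/s$. Absorbing $\log E_B$ into $E_B$, we find
\begin{equation}\label{key}
\int\chi\,(u+m)\,d\mu\leq C+\Big(C\log\frac1s-cE_B\Big)\int\chi\,d\mu,
\end{equation}
with constants depending on $C_0$.

\begin{proof}[Proof of Theorem \ref{thm:an}(i)]
Let $|x_0|\leq r_0$, $\tau=1+|m|$, $s=r_0e^{-\tau}$ and $B=B_s(x_0)$. By \eqref{green} and \eqref{mean},
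\[
\frac\tau{2\pi}\mu(B)\leq\bar u(s)-m\leq C\tau.
\]
Thus $\mu(B)\leq C$. We apply \eqref{key} with $\chi=1$ in $B_{s/8}(x_0)$. In view of \eqref{uU}, it gives $\int\chi U_B\,d\mu\leq C\tau$.

Let $\rho$ be the largest radius at most $s/8$ with $M(\rho)\leq\pi$. If $\rho<s/8$, then $M(\rho)=\pi$, so $U_B\geq\frac12\log\frac1{2\rho}$ in $B_\rho(x_0)$. As $U_B\geq0$ in $B$, this implies $\log(1/\rho)\leq C\tau$. The same bound is clear if $\rho=s/8$. Now \eqref{epsreg} and \eqref{W1} give $u(x_0)\leq C(1+|m|)$. Since $m\leq C$, this is \eqref{har}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}(ii)]
Take $M_1$ and $r_*$ from Lemma \ref{lem:far}, with $4r_*\leq r_0^4$. We may assume that $0\leq\chi\leq1$ is supported in $D_{r_*}$. All disks below are centered at the origin.

If $\mu(D_{4r_*})\leq M_1$, the result is \eqref{key} with $s=4r_*$. Otherwise choose $t<4r_*$ with $\mu(D_t)=M_1$. By Lemma \ref{lem:far}, $u+m\leq0$ in $D_{r_*}\setminus D_{t/8}$. It is therefore enough to bound $\int\chi\chi_1(u+m)\,d\mu$ for some function $0\leq\chi_1\leq1$ which equals $1$ in $D_{t/8}$.

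First take for $\chi_1$ a standard cutoff supported in $\overline D_{t/4}$, and apply \eqref{key} with $B=D_t$. This concludes the proof unless $E_{D_t}\leq C\log(1/t)$.

In the remaining case, \eqref{EB} gives $\bar u(\sqrt t)-m\leq\bar u(t)-m\leq C\log(1/t)$. Let $B=D_{\sqrt t}$. Since $\log(r_0/\sqrt t)\geq\frac14\log(1/t)$, \eqref{green} shows that $\mu(B)\leq C$, and then \eqref{EB} shows that $E_B\leq C\log(1/t)$. We apply Proposition \ref{prop:avg} with $A=e$ and $R=t^{3/4}\leq\sqrt t/4$. By \eqref{HB},
\[
\lambda|\nabla H_B|\leq Ct^{1/4}\log^2(1/t)\leq C\quad\text{in }D_{3R}.
\]
This time let $\chi_1$ equal $1$ in $D_t$, vanish outside $D_R$, and be affine in $\log|x|$ in between. With $y^*=\max\{|y|,t\}$ we have
\[
\chi_1(y)-\chi_1(x)\leq\frac{4|x-y|}{y^*\log(1/t)},\qquad\lambda(y)\leq y^*\log\frac et.
\]
Hence $\chi\chi_1$ satisfies \eqref{hyp}, and $\int\chi\chi_1(u+H_B)\,d\mu\leq C$. Since $H_B\geq m-C$, the proof is complete.
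\end{proof}

\section{The proof of Theorem \ref{thm:sharp}}\label{sec6}

We absorb the error of an approximate solution into $h$. Given $V\in L^\infty(D)$ and $U\in C^2(\overline D)$, put
\begin{equation}\label{psi}
f=Ve^U+\Delta U,\qquad\psi(x)=\frac1{2\pi}\int_D\log\frac1{|x-y|}f(y)\,dy,\qquad u=U+\psi.
\end{equation}
Then
\begin{equation}\label{psi2}
-\Delta u=Ve^{-\psi}e^u\ \text{ in }D,\qquad\|\psi\|_{C^1(\overline D)}\leq C\sup_x\int_D\frac{|f(y)|}{|x-y|}\,dy.
\end{equation}
For distinct points $p_0,\dots,p_n$ let
\begin{equation}\label{xi}
\xi_i=4\sum_{j\neq i}\frac{p_i-p_j}{|p_i-p_j|^2},\qquad
\sg_i=p_i\cdot\xi_i=2n+2\sum_{j\neq i}\frac{|p_i|^2-|p_j|^2}{|p_i-p_j|^2}.
\end{equation}
The numbers $\sg_i$ are invariant under dilations, and their sum is $2n(n+1)$. The equations $\nabla\log V(p_i)=\xi_i$ are the usual equilibrium conditions for blow up points (see \cite{NS,BP}), without the contribution of the boundary. We need a quantitative construction of solutions near such a configuration.

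\begin{lemma}\label{lem:glue}
Let $0<d<1$, $A\geq d^{-3}$ and $0<\eps\leq1/A$. Let $p_0,\dots,p_n\in D_{1/2}$ satisfy $2d/C_0\leq|p_i-p_j|\leq C_0d$ for $i\neq j$. Suppose that $0\leq V\leq C_0$, that $V(p_i)>0$, and that for $|y|\leq d/C_0$
\begin{equation}\label{taylor}
\big|V(p_i+y)-V(p_i)(1+\xi_i\cdot y)\big|\leq AV(p_i)\big(\eps|y|+|y|^2\big)+A|y|^4.
\end{equation}
Then there is a solution of $-\Delta u=Ve^{-\psi}e^u$ in $D$ with $\|\psi\|_{C^1(\overline D)}\leq CA\eps$ and
\[
\inf_Du=\log(\eps^2d^{4n})+O(1),\qquad u(p_0)=-2\log\big(\eps V(p_0)\big)+O(1).
\]
The constants depend only on $n$ and $C_0$.
\end{lemma}

\begin{proof}
Define $U$ and $G_i$ by
\[
e^U=\eps^2d^{4n}\prod_{j=0}^n\big(\eps_j^2+|x-p_j|^2\big)^{-2}=\frac{G_i(x)}{(\eps_i^2+|x-p_i|^2)^2}.
\]
By Brouwer's theorem in the cube $\{0\leq\eps_j^2\leq C\eps^2\}$, we can choose the $\eps_j$ so that $8\eps_i^2=V(p_i)G_i(p_i)$ for all $i$. Then $G_i(p_i)$ is comparable to $\eps^2$, and $\eps_i^2$ is comparable to $\eps^2V(p_i)$.

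For $|y|\leq d/C_0$ we have $G_i(p_i+y)\leq C\eps^2$ and
\[
G_i(p_i+y)=G_i(p_i)\big(1-\xi_i\cdot y+O(\eps^2d^{-3}|y|+d^{-2}|y|^2)\big).
\]
Together with \eqref{taylor}, this gives
\[
\big|(VG_i)(p_i+y)-8\eps_i^2\big|\leq CA\eps_i^2\big(\eps|y|+|y|^2\big)+CA\eps^2|y|^4.
\]
Now $-\Delta U=\sum_i8\eps_i^2(\eps_i^2+|x-p_i|^2)^{-2}$. The $i$-th term is $O(\eps^2d^{-4})$ outside $B_{d/C_0}(p_i)$, and $Ve^U=O(\eps^2d^{-4})$ outside all these disks. Therefore
\[
|f|\leq CA\eps\Big(1+\sum_i\frac{\eps_i}{\eps_i^2+|x-p_i|^2}\Big).
\]
The convolution of each summand with $1/|x|$ is largest at $p_i$, where it equals $\pi^2$. So \eqref{psi2} gives the bound on $\psi$. The two asymptotic formulas hold for $U$, and hence for $u$.
\end{proof}

\emph{Proof of (i).} Take $n=3$, $p_0=-p_1=(0,\sqrt3d)$ and $p_2=-p_3=(d,0)$. Then
\[
\xi_0=\Big(0,\frac8{\sqrt3d}\Big)=\nabla\log W(p_0),\qquad\xi_2=\Big(\frac4d,0\Big)=\nabla\log W(p_2),
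\]
and the same holds at $p_1$ and $p_3$ by symmetry. For small $d$, \eqref{taylor} holds with $V=W$, $A=d^{-3}$ and $\eps=d^4$. As $d\to0$ we get $h=e^{-\psi}\to1$ in $C^1$, and
\[
u(p_0)=24\log\frac1d+O(1),\qquad\inf_Du=-20\log\frac1d+O(1).
\]

\emph{Proof of (ii).} Let $n\geq4$ and $q=2n^2-4n$. Consider the points $z_j$, $0\leq j\leq n$, with modulus $\exp(\eta^2s_j)$ and argument $\frac\pi2+j\eta$, where $s_0=0$. For these points
\[
\sg_i=2n+2\sum_{j\neq i}\frac{\sinh(\eta^2(s_i-s_j))}{\cosh(\eta^2(s_i-s_j))-\cos((i-j)\eta)}.
\]
This extends smoothly to $\eta=0$, where it equals $2n+4\sum_{j\neq i}(s_i-s_j)/(i-j)^2$. At $\eta=0$ the affine map $(s_1,\dots,s_n)\mapsto(\sg_1,\dots,\sg_n)$ is invertible, its matrix being strictly diagonally dominant. By the implicit function theorem, for some small $\eta>0$ we can arrange $\sg_1=\dots=\sg_n=6$. Then $\sg_0=q$.

The $z_i$ have distinct directions in the upper half plane. By Hermite interpolation in the variable $x_1/x_2$, there is a homogeneous polynomial $F$ of degree $2n+1$ which does not vanish at these points and has any prescribed values of $\partial_\theta\log|F|$ there. Put
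\[
W=\big(x_1^4+x_2^{q-2}\big)|F|^{2/(2n+1)}.
\]
The term $x_2^{q-2}|F|^{2/(2n+1)}$ is homogeneous of degree $\sg_0$, and the term $x_1^4|F|^{2/(2n+1)}$ is homogeneous of degree $6$. We can thus choose $F$ so that, for $p_i=dz_i$, the first term has logarithmic gradient $\xi_0$ at $p_0$, and the second has logarithmic gradient $\xi_i$ at $p_i$ for $i\geq1$.

Near $p_0$ the second term is $O(|y|^4)$. Near $p_i$, $i\geq1$, the first term contributes the factor $1+x_2^{q-2}/x_1^4$, whose gradient is $O(d^{q-7})=O(d^4)$. So \eqref{taylor} holds for small $d$, with $A=d^{-3}$, $\eps=d^4$ and $C_0$ large. We obtain
\[
u(p_0)=(2q+8)\log\frac1d+O(1),\qquad\inf_Du=-(4n+8)\log\frac1d+O(1).
\]
Hence \eqref{har} fails for $\Lambda<(n^2-2n+2)/(n+2)$, and $n$ is arbitrary.

\smallskip
\emph{Proof of (iii).} Let $\tau>0$ be smooth on $(0,\infty)$ and constant on $[1,3]$, with $\tau(4t)=4\tau(t)$. The function $\phi(t)=\exp(-1/\tau(|t|))$, $\phi(0)=0$, is smooth and satisfies $\phi(t)\leq Ct^4$. Put $W=x_1^4+\phi(x_2)$.

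Let $p=(0,s)$ with $s=2\cdot4^{-k}$. Since $\phi$ is constant for $|t-s|\leq s/2$, we have $|W(x)-W(p)|\leq C|x-p|^4$ in $D$, uniformly in $k$. Use \eqref{psi} with $V=W$ and
\[
U=-2\log\big(\eps^2+|x-p|^2\big),\qquad8\eps^2=W(p).
\]
Then $f=(W-W(p))e^U$ is bounded, so $\psi$ is bounded in $C^1$. As $k\to\infty$, $\inf_Du$ stays bounded while $u(p)\to\infty$.

\smallskip
\emph{Proof of (iv).} Take an analytic representation \eqref{weight}, and let $Q$ be the leading term of $P$. Along a ray, $W$ is comparable to $|x|^\kappa$ if $Q\neq0$ on it, and is $o(|x|^\kappa)$ otherwise. By assumption both kinds of ray occur. Thus $W$ is not radial, and $\min_{|x|=t}W=o(t^\kappa)$.

The minimum points lie in the zero set of the analytic function $P\,\partial_\theta\log W\not\equiv0$. Near the origin this set is a finite union of analytically parametrized arcs. One of these arcs contains a sequence of minimum points tending to $0$. Along it, $W$ is comparable to $|x|^q$ for some $q>\kappa$. Since $\partial_\theta W=0$ on the arc, differentiation along it gives $x\cdot\nabla\log W\to q$.

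Let $\nu$ be the limiting direction of the arc. Choose $n>q/2$ and distinct unit vectors $z_1,\dots,z_n$, different from $\nu$, with $Q(z_i)\neq0$. Let $z_0=(1+\eta)\nu$. For small $\eta>0$, \eqref{xi} shows that this configuration has $\sg_0>2n$ and $|\sg_i-\sg_0|<q-\kappa$. We can therefore choose $\al>0$ with
\[
2n<q+2\al<\sg_0,\qquad\text{and then}\qquad\kappa+2\al<\sg_i\quad(i\geq1).
\]
Let $p_i=dz_i$ for $i\geq1$, and let $p_0$ be the point of the arc with $|p_0|=(1+\eta)d$. Use the coordinates $(t,\theta)=(\log|x|,\arg x)$, in which $p_i=(t_i,\theta_i)$. For a positive function $g$, the conditions $\nabla\log(|x|^{2\al}Wg)(p_i)=\xi_i$ prescribe the values $c_i$ of $\partial_t\log g$ and $b_i$ of $\partial_\theta\log g$ at $p_i$. These values are bounded as $d\to0$, and $c_i>0$ for small $d$ by the choice of $\al$. We meet the conditions with
\[
\log g=\sum_i\zeta_i(\theta)\big(b_i(\theta-\theta_i)+c_i\arctan(t-t_i)\big),
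\]
where the $\zeta_i\geq0$ are fixed cutoffs with disjoint supports, equal to $1$ near $\arg z_i$. Then $\log g$ and $|x||\nabla g|$ are bounded, and $x\cdot\nabla g\geq0$.

Apply Lemma \ref{lem:glue} to $V=|x|^{2\al}Wg$, with $A=A(d)$ large enough and $\eps=1/A$. The functions $h=ge^{-\psi}$ satisfy \eqref{ab} and \eqref{weak} uniformly in $d$, and
\[
u(p_0)+\inf_Du=2(q+2\al-2n)\log\frac1d+O(1)\to\infty.
\]

\emph{Proof of (v).} Let $\beta=1+\al$, let $\rho$ be small, and put $\eta=\min\{\omega(\rho),1/2\}$ and $g(t)=1-\eta\min\{t^+,1\}$. Let $w$ be the solution of $w''+ge^w=0$ which equals $\log(2\beta^2/\cosh^2\beta t)$ for $t\leq0$. The energy $\frac12(w')^2+ge^w$ equals $2\beta^2$ for $t\leq0$, decreases by at least $c\eta$ on $[0,1]$, and is constant afterwards. Hence $w'\geq-2\beta+c\eta$ for $t\geq1$.

The function $u=w(\log(|x|/\rho))-2\beta\log|x|$ solves \eqref{eq} with $h=g(\log(|x|/\rho))$. Here $\frac12\leq h\leq1$, $|x||\nabla h|\leq\frac12$ and $x\cdot\nabla h\geq-\omega(|x|)$. Finally,
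\[
u(0)+\inf_Du=\log(8\beta^2)+2\beta\log\frac1\rho+w\Big(\log\frac1\rho\Big)\geq c\eta\log\frac1\rho-C,
\]
which is unbounded as $\rho\to0$. \qed

\end{document}
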